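\documentclass[oneside]{amsart}
\usepackage{enumerate,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newcommand{\Rset}{\mathbb R}
\newcommand{\nset}{\omega_+}
\newcommand{\SEQ}{\mathbb S}
\newcommand{\DD}{\mathscr D}
\newcommand{\NN}{\mathscr N}
\newcommand{\hm}{\mathscr H}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\cont}{\mathfrak c}
\newcommand{\closs}{\overline s}
\newcommand{\eps}{\varepsilon}
\newcommand{\subs}{\subseteq}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ldens}{\underline{\mathsf{dens}}}
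\DeclareMathOperator{\udens}{\overline{\mathsf{dens}}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\cof}{\mathsf{cof}}
\newenvironment{enum}{\begin{enumerate}[\rm(i)]}{\end{enumerate}}

\begin{document}
\title{Dominated sets with and without Kwela sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a sequence $s$ decreasing to zero, a set is \emph{$\closs$-dominated} if for every $k$ it has a cover $\{E_n\}$ with $\diam E_n<s_{kn}$. We prove that the ideal of these sets has additivity $\omega_1$ and cofinality $\cont$ whenever some nonzero finite Radon measure vanishes on it. In Euclidean spaces, separable Banach spaces, $2^\omega$ and $\omega^\omega$ this covers every $s$ for which the ideal is proper. We also determine exactly which sequences admit Kwela sets in $\Rset^p$, answering a question of Zindulka, Nowakowski and Villanueva-Segovia. On the other hand, for every non-doubling $s$ there is a compact space in which the ideal is proper and equals a Hausdorff null ideal.
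\end{abstract}
\maketitle

\section{Introduction}
Microscopic sets go back to Appell, D'Aniello and V\"ath~\cite{ADV}. They are the sets that can be covered, for each $\eps>0$, by a sequence of sets whose $n$-th term has diameter below $\eps^n$. Zindulka and Nowakowski~\cite{ZN} study the following generalization. If $s$ is a sequence strictly decreasing to zero, a subset of a separable metric space $X$ is \emph{$\closs$-dominated} if for every $k$ it has a cover $\{E_n\}$ with $\diam E_n<s_{kn}$. These sets form a $\sigma$-ideal $\DD_X(\closs)$, and $s_n=2^{-n}$ gives the microscopic sets.

Kwela~\cite{Kw} discovered that the microscopic subsets of the line have additivity $\omega_1$ in ZFC. Zindulka, Nowakowski and Villanueva-Segovia distilled from his proof the notion of an $s$-Kwela set and used it to prove \cite[Corollary 8.2]{ZNV} that
\begin{equation}\label{goal}
 \add\DD_X(\closs)=\omega_1\quad\text{and}\quad\cof\DD_X(\closs)=\cont
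\end{equation}
in three situations: for all $s$ in $\ell^1$, $\ell^2$ and $c_0$; for doubling $s$ in $\omega^\omega$; and for $s$ decreasing at least geometrically in their onion spaces, which include $\Rset^p$. As far as we know, this is the strongest earlier result. They also found sequences that admit no Kwela sets in $\Rset$, and asked about the sequences $(n+1)^{-q}$. Our aim is to remove the restrictions on $s$.

Section~\ref{sec:back} collects the background. In Section~\ref{sec:core} we prove the main result, Theorem~\ref{main}: \emph{for any $s$ and any $X$, \eqref{goal} holds as soon as some nonzero finite Radon measure on $X$ vanishes on all $\closs$-dominated sets.} The proof does not use Kwela sets. Its combinatorial ingredient comes from the theory of voting and is due to Jiang, Munagala and Wang~\cite{JMW}.

Section~\ref{sec:exist} draws the consequences. For $X=\Rset^p$, and for every complete Ahlfors $p$-regular space,
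\[
 \text{\eqref{goal} holds}\iff X\notin\DD_X(\closs)\iff\sum\nolimits_n s_n^p<\infty.
\]
In $\omega^\omega$ and in all infinite-dimensional separable Banach spaces, \eqref{goal} holds for every $s$. For doubling $s$ it holds in every analytic space that has positive Hausdorff measure for a continuous gauge $\phi$ with $\sum_n\phi(s_n)<\infty$.

Section~\ref{sec:kwela} returns to Kwela sets. We show that $\Rset^p$, or any complete Ahlfors $p$-regular space, contains an $s$-Kwela set if and only if $\sum_{i\geq n}s_i^p=O(ns_n^p)$. In particular, the line contains Kwela sets for $(n+1)^{-q}$ for all $q>1$, which answers \cite[Question 7.9]{ZNV}.

It is natural to hope that \eqref{goal} holds in every compact space in which the ideal is proper. Section~\ref{sec:no} shows that this is not provable. Adapting a construction of Davies and Rogers~\cite{DR}, we obtain for every non-doubling $s$ a compact space in which $\DD(\closs)$ is a proper Hausdorff null ideal, with additivity at least that of Lebesgue measure. So the doubling hypothesis in the result on analytic spaces is optimal.

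Section~\ref{sec:without} gives a second sufficient condition for~\eqref{goal}, which needs no measure. It applies to a non-microscopic $G_\delta$ set all of whose compact subsets are microscopic. The existence of such a set answers a question from~\cite{ZN}. One case remains undecided: we do not know whether, for doubling $s$, \eqref{goal} holds in every compact space that is not $\closs$-dominated.

\section{Background}\label{sec:back}
All metric spaces are separable. We write $\nset$ for the positive integers, and $B(x,r)$ and $B(V,r)$ for the closed $r$-neighborhoods of a point and of a set. Two sets are \emph{separated} if their distance is positive. The set of sequences $\langle s_n:n\in\nset\rangle$ that strictly decrease to $0$ is denoted by $\SEQ$. A sequence $s\in\SEQ$ is \emph{doubling} if there is $k$ such that $s_{kn}\leq s_n/2$ for all $n$.

\subsection*{Dominated sets}
We fix $s\in\SEQ$ and say \emph{dominated} instead of $\closs$-dominated. Being dominated does not depend on the ambient space, and $\DD_X(\closs)$ is a $\sigma$-ideal with a base of $G_\delta$ sets~\cite[Theorem 2.4]{ZN}. As usual, the additivity of an ideal is the least size of a subfamily whose union is not in the ideal, and the cofinality is the least size of a base.

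\begin{defn}[\cite{ZNV}]
A set is \emph{infradominated} if for every $k$ it has a cover $\{E_i:i\in I\}$ such that $\diam E_i<s_{ki}$ and $I\subs\nset$ has lower density $0$. An \emph{$s$-Kwela set} is a dominated set that is not infradominated.
\end{defn}

By \cite[Theorem 7.10]{ZNV}, any $\cont$ many separated Kwela sets form a family of the following kind.

\begin{defn}
An \emph{$s$-Kwela family} is a family $\{K_\alpha:\alpha<\cont\}$ of dominated sets such that every dominated set contains $K_\alpha$ for only countably many $\alpha$.
\end{defn}

If $X$ contains an $s$-Kwela family, then \eqref{goal} holds. Indeed, $\bigcup_{\alpha<\omega_1}K_\alpha$ is not dominated, a base needs $\cont$ members to absorb all the $K_\alpha$, and there are at most $\cont$ many $G_\delta$ sets.

\subsection*{Norms of covers}
The letters $\UU,\VV,\WW$ denote countable indexed families of sets, with repetitions counted. A family is \emph{$r$-fine} if its members have diameter less than $r$, and \emph{open} if its members are open. We write $\UU[A]$ for the family of members of $\UU$ that meet $A$, and $\limsup\UU$ for the set of points that lie in infinitely many members. Let $N_n(\UU)$ be the number of members of diameter at least $s_n$, and put
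\[
 \norm\UU=\sup_n\frac{N_n(\UU)}n,\quad
 \udens\UU=\limsup_{n\to\infty}\frac{N_n(\UU)}n,\quad
 \ldens\UU=\liminf_{n\to\infty}\frac{N_n(\UU)}n.
\]
The norm is countably subadditive. A family of norm less than $1/n$ is $s_n$-fine, and a family of $M$ sets of diameter at most $s_n$ has norm at most $M/n$.

\begin{lem}\label{norm}
\begin{enum}
\item A set is dominated if and only if it has covers of arbitrarily small norm.
\item A set is infradominated if and only if it has covers $\UU$ of arbitrarily small norm with $\ldens\UU=0$.
\item If $\udens\UU=0$, then $\limsup\UU$ is dominated.
\item Let $\eps>0$ and let $\mu$ be a finite Borel measure. The members of $\UU$ can be enlarged to open sets with $\mu$-null boundaries so that each $N_n(\UU)$ grows by at most $\eps\sqrt n$.
\end{enum}
\end{lem}
\begin{proof}
If $\diam E_i<s_{ki}$ for $i\in I$, then $N_n(\{E_i:i\in I\})\leq\abs{I\cap[1,n/k]}$. This gives the forward implications in (i) and (ii).

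Conversely, let $\norm\UU\leq1/(8k)$. Then $N_{2k}(\UU)=0$, and for each $j\geq0$ at most $2^j$ members satisfy $s_{4k2^j}\leq\diam U<s_{2k2^j}$. Give them distinct indices from $(2^j,2^{j+1}]$. The member with index $i$ satisfies $s_{4ki}\leq\diam U<s_{ki}$. Hence the set $I$ of indices used satisfies $\abs{I\cap[1,n]}\leq N_{4kn}(\UU)\leq n/2$, and it has lower density $0$ if $\ldens\UU=0$. The members of diameter $0$ receive unused indices from a set of density $0$.

(iii) Deleting the finitely many members of diameter at least $s_m$ leaves a cover of $\limsup\UU$ of norm at most $\sup_{n>m}N_n(\UU)/n$.

(iv) Replace the $i$-th member $U$ by its open $h$-neighborhood, with $h$ so small that every inequality $\diam U<s_n$ with $n\leq i^2/\eps^2$ is preserved. All but countably many $h$ give a null boundary.
\end{proof}

Call a sequence $\langle\UU_j:j\in\nset\rangle$ of finite families \emph{lacunary} if there are positive integers $m_1<m_2<\cdots$ such that $\UU_j$ is $s_{m_j}$-fine and $\sum_{i<j}\abs{\UU_i}\leq m_j/j$. This property survives passing to subfamilies. We have $N_n(\UU_j)=0$ for $n\leq m_j$, and $N_n(\bigcup_i\UU_i)\leq N_n(\UU_j)+n/j$ for $m_j<n\leq m_{j+1}$. Therefore
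\begin{equation}\label{lac}
 \udens\Bigl(\bigcup\nolimits_j\UU_j\Bigr)=\limsup_{j\to\infty}\norm{\UU_j},
\end{equation}
and the combined family has finite norm if this number is finite.

\subsection*{Hausdorff measures}
All our \emph{gauges} are continuous nondecreasing functions $\phi\colon[0,\infty)\to[0,\infty)$ that vanish exactly at $0$. The Hausdorff measure given by $\phi$ is $\hm^\phi$, its null ideal is $\NN(\hm^\phi)$, and $\NN$ is the Lebesgue null ideal. As noted in~\cite[Section 4]{ZN},
\begin{equation}\label{incl}
 \phi\circ s\in\ell^1\implies\DD(\closs)\subs\NN(\hm^\phi),
\end{equation}
because then $\sum_n\phi(s_{kn})\to0$ as $k\to\infty$. A gauge is \emph{doubling} if $\phi(2r)/\phi(r)$ is bounded near $0$. A space is \emph{doubling} if each ball is covered by a bounded number of balls of half its radius.

\begin{thm}[Howroyd~\cite{Ho}]\label{howroyd}
Let $X$ be an analytic metric space with $\hm^\phi(X)>0$. If $\phi$ is doubling, or $X$ is doubling or ultrametric, then there is a compact set $C\subs X$ with $0<\hm^\phi(C)<\infty$.
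\end{thm}

\section{Kwela families: core construction}\label{sec:core}
\subsection*{Thick sets}
The arguments in \cite{Kw,ZNV} use positive density together with separation. We keep the density and replace separation by independence.

\begin{defn}
Let $\UU_k$, $k\in\nset$, be open families of finite norm in $X$. A nonempty closed set $F$ is \emph{thick} (for these families) if for every open set $O$ that meets $F$ there is $k$ such that $\udens\UU_k[F\cap O]>0$.
\end{defn}

\begin{lem}\label{thick}
Let $X$ be completely metrizable and let $\UU_k$ be as above. If every dominated set is disjoint from some thick set, then $X$ contains an $s$-Kwela family.
\end{lem}
\begin{proof}
Discard the members of diameter $0$, and then the finite families. This does not affect thickness. List each remaining $\UU_k$ as $U^k_1,U^k_2,\dots$ with nonincreasing diameters. For $A\subs\nset$ we then have
\begin{equation}\label{sub}
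 N_n(\{U^k_i:i\in A\})=\abs{A\cap[1,N_n(\UU_k)]}.
\end{equation}
Fix reals $\theta_\alpha$, $\alpha<\cont$, that together with $1$ are linearly independent over $\mathbb Q$. For $0<\eps<1$ consider the set of $i$ such that the fractional part of $i\theta_\alpha$ is less than $\eps$. By Weyl's equidistribution theorem it has density $\eps$, and the complement of the union of $r$ such sets, for distinct $\alpha$, has density $(1-\eps)^r$. Delete finitely many of its elements to get a set $A(\alpha,\eps)$ with at most $2\eps n$ elements in each $[1,n]$.

For $l\in\nset$ put $\eps_{k,l}=2^{-k-l}/(1+\norm{\UU_k})$ and
\[
 G_{\alpha,l}=\bigcup_k\bigcup\{U^k_i:i\in A(\alpha,\eps_{k,l})\},\qquad
 K_\alpha=\bigcap_lG_{\alpha,l}.
\]
By~\eqref{sub}, $G_{\alpha,l}$ has a cover of norm at most $2^{1-l}$. So $K_\alpha$ is dominated.

Suppose that a dominated set contains uncountably many $K_\alpha$. Then they all miss one thick set $F$. For each such $\alpha$, the Baire Category Theorem in $F$ gives $l$ and a set $O$ from a fixed countable base such that $F\cap O\neq\emptyset$ and $G_{\alpha,l}\cap F\cap O=\emptyset$. Infinitely many $\alpha$ share the same $l$ and $O$. By thickness and~\eqref{sub}, there is $k$ such that $J=\{i:U^k_i\cap F\cap O\neq\emptyset\}$ has positive upper density. But $J$ misses $A(\alpha,\eps_{k,l})$ for infinitely many $\alpha$, so its upper density is at most $(1-\eps_{k,l})^r$ for every $r$, a contradiction.
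\end{proof}

\subsection*{A lemma on committees}
The next lemma is a weak form of the theorem of Jiang, Munagala and Wang~\cite{JMW} on approximately stable committees. We include a proof. It follows theirs, and its first step is the stable lottery of~\cite{CJMW}. Think of $P$ as the voters and of $\mathcal C$ as the candidates.

\begin{lem}\label{vote}
Let $\nu$ be a probability measure on a finite set $P$, let $\mathcal C\neq\emptyset$, and let $u_Q\colon\mathcal C\to\omega$, $Q\in P$, be bounded functions. Write $u_Q(S)=\max_{c\in S}u_Q(c)$. For every $k\in\nset$ there is a nonempty $S\subs\mathcal C$ such that $\abs S\leq k^2$ and
\[
 \nu\{Q:u_Q(c)>u_Q(S)\}\leq5/k\quad\text{for all }c\in\mathcal C.
\]
\end{lem}
\begin{proof}
Identifying candidates on which all $u_Q$ agree, we may suppose that $\mathcal C$ is finite. If $c,c_1,\dots,c_k$ are drawn independently from one distribution on $\mathcal C$, then by symmetry $u_Q(c)>\max_iu_Q(c_i)$ with probability at most $1/(k+1)$. The minimax theorem therefore provides a random nonempty set $S$ of size at most $k$ such that
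\[
 \sum_{Q\in P}\nu\{Q\}\Pr[u_Q(c)>u_Q(S)]\leq\nu(P)/k\quad\text{for all }c\in\mathcal C.
\]
Let $t_Q$ be a median of $u_Q(S)$. Since $u_Q(S)\leq t_Q$ with probability at least $\frac12$, we get $\nu\{Q:u_Q(c)>t_Q\}\leq2\nu(P)/k$ for all $c$. Since also $u_Q(S)\geq t_Q$ with probability at least $\frac12$, there is a value $S_1$ of $S$ such that $P_1=\{Q:u_Q(S_1)\geq t_Q\}$ has measure at least $\nu(P)/2$. Thus
\[
 \nu\{Q\in P_1:u_Q(c)>u_Q(S_1)\}\leq2\nu(P)/k\quad\text{for all }c\in\mathcal C.
\]
Repeat the argument with $P\setminus P_1$ in place of $P$, and so on, $k$ times in all. The voters left over have measure at most $2^{-k}$. So $S_1\cup\dots\cup S_k$ works, because $\frac2k(1+\frac12+\cdots)+2^{-k}\leq\frac5k$.
\end{proof}

\subsection*{Construction of thick sets}
In the next three statements $X$ is compact and $\mu$ is a Borel probability measure on $X$ that vanishes on dominated sets. Let $\eta(L,r)$ be the supremum of $\mu(\bigcup\VV)$ over all $r$-fine families $\VV$ of Borel sets with $\norm\VV\leq L$.

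\begin{lem}\label{tail}
For every $L$, $\lim_{r\to0}\eta(L,r)=0$.
\end{lem}
\begin{proof}
Otherwise there are $\delta>0$ and a lacunary sequence of families $\VV_j$ of norm at most $L$ such that each $V_j=\bigcup\VV_j$ has measure greater than $\delta$. Order $\VV_j$ by nonincreasing diameter and deal its members cyclically into $j$ subfamilies. Each of them has $N_n\leq N_n(\VV_j)/j+1$, and $N_n=0$ for $n\leq j$. So its norm is at most $(L+1)/j$.

Let $\WW_j$ be one of these subfamilies, chosen uniformly and independently for each $j$. By~\eqref{lac} and Lemma~\ref{norm}(iii), the points that lie in infinitely many of the sets $\bigcup\WW_j$ always form a dominated set, hence a null set. A point of $V_j$ lies in $\bigcup\WW_j$ with probability at least $1/j$. By Fubini's theorem and the second Borel--Cantelli lemma, $\sum_j1_{V_j}/j$ is finite almost everywhere. This sum is then bounded on a set of measure greater than $1-\delta/2$. Integrating over that set gives $\sum_j\delta/(2j)<\infty$, which is absurd.
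\end{proof}

The point of the following lemma is that the bound on $\norm\UU$ depends neither on the scale $r$ nor on the partition.

\begin{lem}\label{net}
Suppose that $\eta(k^2,r)\leq1/(2k)$, and let $\QQ$ be a finite Borel partition of $X$. There is a finite $r$-fine open family $\UU$ with $\norm\UU\leq k^2+1$ such that for every $r$-fine open family $\WW$ with $\norm\WW\leq1$, the cells $Q\in\QQ$ that satisfy
\begin{equation}\label{swallow}
 \mu\bigl(Q\cap{\textstyle\bigcup}\UU\setminus{\textstyle\bigcup}\WW\bigr)=0
\end{equation}
have total measure at most $6/k$.
\end{lem}
\begin{proof}
Cover $X$ by open sets $O_1,\dots,O_M$ of diameter less than $\min(r,s_{\abs\QQ})$. We apply Lemma~\ref{vote}. The voters are the cells of positive measure, weighted by $\mu$. The candidates are the finite $r$-fine open families of norm at most $1$, and
\[
 u_Q(\WW)=\bigl\lfloor4M\mu(Q\cap{\textstyle\bigcup}\WW)/\mu(Q)\bigr\rfloor.
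\]
Combine the families in the resulting set $S$ into one family $\UU_0$, and let $Y=\bigcup\UU_0$. Then $\norm{\UU_0}\leq k^2$, so $\mu(Y)\leq1/(2k)$. Hence the cells with $\mu(Q\cap Y)>\mu(Q)/2$ have total measure at most $1/k$. For every other voter $Q$ choose $i$ such that $\mu(O_i\cap Q\setminus Y)\geq\mu(Q)/(2M)$, and add $O_i$ to $\UU_0$. The added sets form a family of norm at most $1$. Let $\UU$ be the result.

Given $\WW$, choose a finite subfamily $\WW'$ with $\mu(\bigcup\WW\setminus\bigcup\WW')\leq\mu(Q)/(4M)$ for all voters $Q$. If a voter $Q$ satisfies $\mu(Q\cap Y)\leq\mu(Q)/2$ and~\eqref{swallow}, then
\[
 \mu(Q\cap{\textstyle\bigcup}\WW')\geq\mu(Q\cap Y)+\mu(Q)/(4M),
\]
whence $u_Q(\WW')>u_Q(S)$. Such voters have total measure at most $5/k$.
\end{proof}

\begin{prop}\label{core}
There are open families $\UU_k$, $k\in\nset$, of finite norm such that every dominated set is disjoint from some thick set, and $\mu(\limsup\bigcup_k\UU_k)=0$.
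\end{prop}
\begin{proof}
For each $k$ we build a lacunary sequence $\langle\UU_{k,j}:j\in\nset\rangle$. At step $j$ choose $m_j$ as large as lacunarity requires, and so large that $r_j=s_{m_j}$ satisfies $\eta(k^2+1,r_j)\leq2^{-k-j}$. Put
\[
 h_j=\tfrac12\min\{s_n-s_{n+1}:n\leq m_j\}.
\]
Take a finite $h_j$-fine Borel partition $\QQ_j$ of $X$, and let $\UU_{k,j}$ be given by Lemma~\ref{net} for $k$, $r_j$ and $\QQ_j$. (All these objects depend on $k$.) Let $\UU_k=\bigcup_j\UU_{k,j}$. It has finite norm by~\eqref{lac}. The last assertion of the proposition follows from the Borel--Cantelli lemma.

Let $E$ be dominated. By Lemmas~\ref{norm} and~\ref{tail}, it has a cover $\VV$ by open sets with null boundaries such that $\norm\VV\leq\frac12$ and $\mu(\bigcup\VV)<1$. Let $F$ be the support of the restriction of $\mu$ to $X\setminus\bigcup\VV$. It is nonempty and disjoint from $\bigcup\VV$, and $F\cup\bigcup\VV$ has full measure. We show that $F$ is thick.

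Let $O$ be an open set that meets $F$. Then $\mu(F\cap O)>0$. Fix $k$ with $6/k<\mu(F\cap O)$. Call a cell $Q\in\QQ_j$ \emph{free} if $Q\subs O$ and $Q$ meets no $V\in\VV$ with $\diam V\geq r_j$.

\smallskip
\emph{Claim. For all large $j$, the free cells have total measure greater than $6/k$.}

A point of $F\cap O$ lies in a free cell unless it is within $h_j$ of $X\setminus O$ or is covered by the family
\[
 \VV_j=\{B(V,h_j):V\in\VV,\ \diam V\geq r_j\}.
\]
The measure of the first exceptional set tends to $0$, as $h_j\to0$. If a member $B(V,h_j)$ of $\VV_j$ has diameter at least $s_n$, then $\diam V\geq s_{n+1}$. This follows from the choice of $h_j$ if $n\leq m_j$, and from $\diam V\geq r_j$ otherwise. Hence $N_n(\VV_j)\leq N_{n+1}(\VV)\leq n$, that is, $\norm{\VV_j}\leq1$.

Now fix $r>0$. For large $j$, the members of $\VV_j$ with $\diam V<r$ cover a set of measure at most $\eta(1,2r)$. Only finitely many $V$ have diameter at least $r$, and for each of them $\mu(F\cap B(V,h_j))\to\mu(F\cap\overline V)=0$. As $r$ was arbitrary, Lemma~\ref{tail} gives $\mu(F\cap\bigcup\VV_j)\to0$. The claim follows.

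\smallskip
For $j$ as in the claim, consider the $r_j$-fine open family
\[
 \WW=\UU_{k,j}[F\cap O]\cup\{V\in\VV:\diam V<r_j\}.
\]
If $Q$ is free, then $\WW$ covers every point of $Q\cap\bigcup\UU_{k,j}$ that lies in $F$ or in $\bigcup\VV$. So all free cells satisfy~\eqref{swallow}, and Lemma~\ref{net} forces $\norm\WW>1$. Therefore $\norm{\UU_{k,j}[F\cap O]}>\frac12$ for all large $j$, and~\eqref{lac} yields $\udens\UU_k[F\cap O]\geq\frac12$.
\end{proof}

\begin{thm}\label{main}
Let $s\in\SEQ$. Suppose that $X$ carries a nonzero finite Radon measure $\mu$ that vanishes on all $\closs$-dominated sets. Then $X$ contains an $s$-Kwela family, and consequently
\[
 \add\DD_X(\closs)=\omega_1\quad\text{and}\quad\cof\DD_X(\closs)=\cont.
\]
Moreover, some $\mu$-null set is not $\closs$-dominated.
\end{thm}
\begin{proof}
Pass to a compact subset of positive measure, normalize $\mu$, and apply Proposition~\ref{core} and Lemma~\ref{thick}. Every nonempty relatively open subset of a thick set meets infinitely many members of $\bigcup_k\UU_k$. By the Baire Category Theorem, the null set $\limsup\bigcup_k\UU_k$ therefore meets every thick set. So it is not dominated.
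\end{proof}

\section{Kwela families: existence theorems}\label{sec:exist}
\subsection*{Regular spaces and Banach spaces}
Let $p>0$. Call $X$ \emph{$p$-regular} if it is nonempty and complete, and there are a Borel measure $\mu$ and a constant $C$ such that
\[
 C^{-1}r^p\leq\mu(B(x,r))\leq Cr^p\qquad(x\in X,\ 0<r\leq1).
\]
This property is invariant under bi-Lipschitz maps. Normed spaces of finite dimension $p$ are $p$-regular. If $b\geq2$ is an integer and $0<\lambda<1$, the \emph{Cantor cube} $\mathbb C(b,\lambda)$ is the set $b^\omega$ in which points that first differ at $j$ have distance $\lambda^j$. It is $p$-regular for $p=\log b/\log(1/\lambda)$. As usual, $2^\omega=\mathbb C(2,\frac12)$, and $\omega^\omega$ is metrized in the same way.

\begin{lem}\label{pack}
For every $p$-regular space there is a constant $M$ with the following property. If $\diam E\leq r\leq\frac12$, $r\geq r_1\geq\dots\geq r_l>0$ and $\sum_ir_i^p\geq Mr^p$, then $E$ is covered by sets $E_1,\dots,E_l$ with $\diam E_i<r_i$.
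\end{lem}
\begin{proof}
Let $M>12^pC^2$. Choose $x_i\in E\setminus\bigcup_{j<i}B(x_j,r_j/3)$ as long as possible. The balls $B(x_i,r_i/6)$ are disjoint and lie in $B(x_1,2r)$. Comparing measures shows that fewer than $l$ points can be chosen. So the balls $B(x_i,r_i/3)$ cover $E$.
\end{proof}

\begin{thm}\label{regular}
Let $s\in\SEQ$.
\begin{enum}
\item Let $X$ be $p$-regular. If $\sum_ns_n^p=\infty$, then $X$ is $\closs$-dominated. Otherwise $X$ contains an $s$-Kwela family and~\eqref{goal} holds.
\item If $X$ is $\omega^\omega$ or an infinite-dimensional separable Banach space, then $X$ contains an $s$-Kwela family and~\eqref{goal} holds.
\end{enum}
\end{thm}
\begin{proof}
A Borel measure $\mu$ vanishes on dominated sets whenever
\begin{equation}\label{frost}
 \sum\nolimits_n\min\bigl(1,\sup\{\mu(V):V\text{ closed},\ \diam V<s_n\}\bigr)<\infty.
\end{equation}

(i) If the series diverges, then so does $\sum_ns_{kn}^p$ for each $k$. By Lemma~\ref{pack}, all sets of diameter at most $\frac12$ are dominated, hence so is $X$. If it converges, the measure that witnesses regularity satisfies~\eqref{frost}. Restrict it to a ball of radius $1$ and apply Theorem~\ref{main}.

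(ii) There is a continuous map $\omega^\omega\to X$ that sends any two sequences differing at $j$ to points at distance at least $10^{-j-1}$. In a Banach space take $f\mapsto\sum_j10^{-j}e_{f(j)}$, where the $e_i$ are unit vectors at mutual distances at least $\frac12$. Let $a_j=1+2^j\abs{\{n:s_n>10^{-j-2}\}}$, and let $\mu$ be the image of the uniform product measure on $\prod_j\{0,\dots,a_j-1\}$. If $10^{-j-2}<s_n\leq10^{-j-1}$, then the $n$-th term of~\eqref{frost} is at most $1/a_j$. So~\eqref{frost} holds and Theorem~\ref{main} applies.
\end{proof}

Every onion space contains a bi-Lipschitz copy of some $\mathbb C(2,\lambda)$ \cite[Proposition 7.4]{ZNV}. Thus Theorem~\ref{regular} includes all three cases of \cite[Corollary 8.2]{ZNV}.

\subsection*{Analytic spaces}
\begin{thm}\label{analytic}
Let $X$ be analytic, and suppose that $\hm^\phi(X)>0$ for a gauge $\phi$ with $\phi\circ s\in\ell^1$. If $s$ is doubling, or $\phi$ is doubling, or $X$ is doubling or ultrametric, then $X$ contains an $s$-Kwela family and~\eqref{goal} holds.
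\end{thm}
\begin{proof}
Except in the first case, Theorem~\ref{howroyd} and~\eqref{incl} supply the measure needed in Theorem~\ref{main}. So suppose that $s_{kn}\leq s_n/2$ for all $n$, and put
\[
 \psi(r)=\sum_{j\geq0}(2k)^{-j}\min\bigl(1,\phi(2^jr)\bigr).
\]
This is a gauge, $\psi(2r)\leq2k\psi(r)$, and $\psi\geq\phi$ near $0$. If $k^ji\leq n<k^j(i+1)$ with $i\geq1$, then $2^js_n\leq s_i$. Hence $\sum_n\min(1,\phi(2^js_n))\leq k^j(1+\sum_i\phi(s_i))$, and so $\psi\circ s\in\ell^1$. We may thus replace $\phi$ by the doubling gauge $\psi$.
\end{proof}

For instance, microscopic sets have additivity $\omega_1$ and cofinality $\cont$ in every analytic space of positive Hausdorff dimension.

The next corollary was proved in \cite[Section 4]{ZN} for $\phi\circ s\in\ell^1$; compare also \cite[Corollary 7.13]{ZNV}.

\begin{coro}\label{never}
Let $X$ be analytic and either doubling or ultrametric. If $X$ is not $\closs$-dominated, then $\DD_X(\closs)\neq\NN(\hm^\phi)$ for every continuous gauge $\phi$.
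\end{coro}
\begin{proof}
Otherwise $\hm^\phi(X)>0$, and Theorem~\ref{howroyd} gives a compact set with a nonzero finite measure whose null sets are exactly its dominated subsets. This contradicts the last assertion of Theorem~\ref{main}.
\end{proof}

\section{Kwela sets in regular spaces}\label{sec:kwela}
\begin{lem}\label{exist}
Let $X$ be compact and $p$-regular. Suppose that there are $A$ and $q>1/p$ such that
\begin{equation}\label{decay}
 s_m\leq A(n/m)^qs_n\quad\text{whenever }m\geq n.
\end{equation}
Then $X$ contains an $s$-Kwela set.
\end{lem}
\begin{proof}
Let $\mu$ witness regularity. As $X$ is compact, we may suppose that $\mu(B(x,r))\leq Cr^p$ for all $r$. Put $t_n=s_n^p$ and $\beta=pq-1>0$. The constants implied by $\lesssim$ and $\gtrsim$ depend only on $X,\mu,p,q,A$. By~\eqref{decay}, $mt_m\lesssim(n/m)^\beta nt_n$ for $m\geq n$, so $nt_n\to0$. If $\norm\VV\leq1$, then
\begin{equation}\label{sum}
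 \sum\{(\diam V)^p:V\in\VV,\ \diam V<s_m\}\leq\sum_{i\geq0}2^{i+1}m\,t_{2^im}\lesssim mt_m.
\end{equation}

For $l\in\nset$ and $n\geq l$ a power of $2$, put $\rho_{l,n}=(l/n)^{1/p}$. Let $D_{l,n}$ be a maximal set of points at mutual distances greater than $\rho_{l,n}$. Then $\abs{D_{l,n}}\lesssim n/l$. Let $G_l$ be the union, over all such $n$, of the open balls of radius $s_n/3$ centered in $D_{l,n}$. These balls form a family of norm $\lesssim1/l$. So $K=\bigcap_lG_l$ is dominated.

Suppose that $K$ is infradominated. By Lemma~\ref{norm} and~\eqref{sum}, it has a cover $\VV$ by open sets with null boundaries such that $\norm\VV\leq1$, $\ldens\VV=0$ and $\mu(\bigcup\VV)<\mu(X)$. Let $F$ be the support of the restriction of $\mu$ to $X\setminus\bigcup\VV$. Since $K\cap F=\emptyset$, the Baire Category Theorem gives $l$ and an open set $O$ such that $\delta=\mu(F\cap O)>0$ and $G_l\cap F\cap O=\emptyset$. So $\VV$ covers almost all of $G_l\cap O$.

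Let $\eps>0$, and choose integers $m,a$ with $mt_m<\eps$ and $a^{-\beta}<\eps$. The open set $O'=O\setminus\bigcup\{\overline V:V\in\VV,\ \diam V\geq s_m\}$ has measure at least $\delta$. Let $n$ be a large power of $2$ and write $\rho=\rho_{l,n}$, so that $s_n\leq\rho$. Put
\[
 D=\{x\in D_{l,n}:B(x,\rho)\subs O'\}.
\]
The balls $B(x,\rho)$, $x\in D$, cover all points farther than $2\rho$ from $X\setminus O'$. Therefore $\abs D\gtrsim\delta n/l$.

Consider the open balls of radius $s_n/3$ centered in $D$. They are disjoint, and each is covered up to a null set by members of $\VV$ of diameter less than $s_m$. Comparing measures of the disjoint balls $B(x,\rho/2)$ shows that a set $V$ meets $\lesssim1+n(\diam V)^p$ of them. By~\eqref{sum}, the members with $s_{an}\leq\diam V<s_m$ together meet $\lesssim N_{an}(\VV)+\eps n$ of the balls. The other balls are almost covered by the members of diameter less than $s_{an}$, whose total measure is $\lesssim an\,t_{an}\lesssim\eps nt_n$. Each ball has measure $\gtrsim t_n$, so there are $\lesssim\eps n$ of these. Altogether,
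\[
 \delta n/l\lesssim N_{an}(\VV)+\eps n.
\]
If $\eps$ is small enough, it follows that $N_{an}(\VV)/n$ is bounded away from $0$ for all large powers $n$ of $2$. Since $N_n(\VV)$ is nondecreasing in $n$, this contradicts $\ldens\VV=0$.
\end{proof}

\begin{thm}\label{kwela}
Let $X$ be $p$-regular and $s\in\SEQ$. The following are equivalent.
\begin{enum}
\item $X$ contains an $s$-Kwela set,
\item $\sum_{i\geq n}s_i^p=O(ns_n^p)$,
\item \eqref{decay} holds for some $A$ and some $q>1/p$,
\item $X$ contains $\cont$ many separated $s$-Kwela sets.
\end{enum}
\end{thm}
\begin{proof}
Write $t_n=s_n^p$ and $T_n=\sum_{i\geq n}t_i$.

(i)$\Rightarrow$(ii) As in \cite[Lemma 7.7]{ZNV}, we empty long ranges of scales by cutting sets into smaller ones. Suppose that (ii) fails, so that $\limsup_nT_n/(nt_n)=\infty$. Let $E$ be dominated, let $k\in\nset$, and let $\VV$ be a cover of $E$ with $\norm\VV\leq1/k$. Put $a_j=2^jk$ for $j\geq1$.

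We choose increasing integers $n_j$ and finite families $\WW_j$ by recursion. At step $j$ write $a=a_j$, and take $n=n_j\geq\sum_{i<j}\abs{\WW_i}$ larger than all previous $a_in_i$, such that $s_n\leq\frac12$ and
\[
 \sum\nolimits_{i\geq n}t_{ai}>(M+1)an\,t_n,
\]
where $M$ comes from Lemma~\ref{pack}. This is possible because $a\sum_{i\geq n}t_{ai}\geq T_n-an\,t_n$. As the terms are at most $t_n$, there are $an$ disjoint finite intervals of indices $i\geq n$ on each of which $\sum t_{ai}\geq Mt_n$. At most $an$ members of $\VV$ satisfy $s_{an}\leq\diam V<s_n$. Assign an interval to each of them and apply Lemma~\ref{pack}. This covers them by a finite $s_{an}$-fine family $\WW_j$ of norm at most $1/a$.

Replace these members by $\WW_j$, for every $j$. The new cover $\VV'$ of $E$ has norm at most $2/k$, and
\[
 N_{a_jn_j}(\VV')\leq N_{n_j}(\VV)+\sum\nolimits_{i<j}\abs{\WW_i}\leq2n_j.
\]
So $\ldens\VV'=0$. By Lemma~\ref{norm}, $E$ is infradominated.

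(ii)$\Rightarrow$(iii) Let $T_n\leq Bnt_n$ for all $n$, where $B\geq1$. Then $T_{n+1}\leq(1-\frac1{Bn})T_n$, so $T_m\leq(n/m)^{1/B}T_n$ for $m\geq n$. If $m\geq2n$, we get $\frac m2t_m\leq T_{\lceil m/2\rceil}\leq(2n/m)^{1/B}Bnt_n$. Hence $t_m\leq4B(n/m)^{1+1/B}t_n$, and this is trivially true for $n\leq m<2n$ as well. Take $q=(1+1/B)/p$.

(iii)$\Rightarrow$(iv) By regularity there is $c>0$ such that, for all small $\lambda$ and all $r\leq1$, every ball $B(x,r/2)$ contains $2b$ points at mutual distances greater than $3\lambda r$, where $b=\lfloor c\lambda^{-p}\rfloor$. The balls of radius $\lambda r$ around them lie in $B(x,r)$ and are at least $\lambda r$ apart. Iterating, we obtain a bi-Lipschitz copy of $\mathbb C(2b,\lambda)$ in $X$. Prescribing the parities of all coordinates splits it into $\cont$ disjoint compact bi-Lipschitz copies of $\mathbb C(b,\lambda)$. They are $p'$-regular with $p'=\log b/\log(1/\lambda)$, and $q>1/p'$ if $\lambda$ is small. By Lemma~\ref{exist}, each of them contains an $s$-Kwela set.

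(iv)$\Rightarrow$(i) is trivial.
\end{proof}

\begin{coro}
For $s_n=(n+1)^{-q}$, there is an $s$-Kwela set in $\Rset^p$ if and only if $q>1/p$. For $s_n=1/(n\log^2(n+1))$, the line contains an $s$-Kwela family but no $s$-Kwela set.
\end{coro}

\section{No Kwela families}\label{sec:no}
Davies and Rogers~\cite{DR} constructed a compact space of infinite Hausdorff measure that has no subset of finite positive measure. It is a product of graphs that have both large chromatic number and large independent sets. We use their metric, with parameters fitted to $s$. The graphs below are the shift graphs of Erd\H os and Hajnal.

\begin{lem}\label{graph}
For every $q\in\nset$ there is a finite graph that is not covered by $q$ independent sets, but has a random independent set containing each vertex with probability $\frac14$.
\end{lem}
\begin{proof}
The vertices are the pairs $(a,b)$ of integers with $0\leq a<b\leq2^q$, and $(a,b)$ is adjacent to $(b,c)$. For a uniformly random set $S$, the set $\{(a,b):a\in S,\ b\notin S\}$ is as required. If independent sets $I_1,\dots,I_q$ covered the graph, the map $b\mapsto\{i:\exists a\ (a,b)\in I_i\}$ would be one-to-one, which is impossible.
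\end{proof}

\begin{thm}\label{DR}
If $s\in\SEQ$ is not doubling, then there are a compact metric space $X$ and a gauge $\phi$ such that
\begin{enum}
\item $\phi\circ s\in\ell^1$ and $\hm^\phi(X)>0$,
\item $\DD_X(\closs)=\NN(\hm^\phi)$,
\item $\add\DD_X(\closs)\geq\add\NN$ and $\cof\DD_X(\closs)\leq\cof\NN$.
\end{enum}
\end{thm}
\begin{proof}
Let $R(r)=\abs{\{n:s_n\geq r\}}$. For every $k$ there is $n$ with $s_{kn}>s_n/2$, and these $n$ tend to infinity with $k$. Hence $\limsup_{r\to0}R(r)/R(2r)=\infty$.

Choose $r_1\leq s_1/2$ with $R(r_1)\geq4$, and put $P_0=1$. Given $r_j$, let $H_j$ be the graph from Lemma~\ref{graph} for $q=2^jR(r_j)$. Choose $r_{j+1}<r_j/2$ so that the number
\[
 P_j=P_{j-1}\abs{H_j}\bigl(2^{j+1}R(2r_{j+1})+2\bigr)
\]
satisfies $R(r_{j+1})\geq4^{j+1}P_j$. Let $G_j$ be the disjoint union of $2^{j+1}R(2r_{j+1})+2$ copies of $H_j$. Thus $P_j=\abs{G_1}\cdots\abs{G_j}$.

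Let $X=\prod_{j\geq1}G_j$. If $x$ and $y$ first differ at $j$, let their distance be $2r_j$ when $x_j,y_j$ are adjacent, and $r_j$ otherwise. This is a metric that induces the product topology.

Put $\phi(t)=2^{-j}/R(t)$ for $t\in\{r_j,2r_j\}$, and extend $\phi$ as a right-continuous step function with jumps at these points. Then $\phi$ is nondecreasing and $\sum_n\phi(s_n)\leq\sum_tR(t)\phi(t)=2$, where $t$ runs through the jumps. Make $\phi$ continuous by linear interpolation on short open intervals to the left of the jumps that contain no $s_n$.

(i) Consider a $2r_1$-fine family $\UU$ with $\sum_{U\in\UU}\phi(\diam U)\leq1$, and enumerate its singletons. At most $2^jR(r_j)$ members have diameter $r_j$. They project to independent subsets of $G_j$, so their projections miss a vertex in each copy of $H_j$. At most $2^{j+1}R(2r_{j+1})$ members have diameter $2r_{j+1}$, and each projects to a single vertex of $G_j$. Hence some $x_j\in G_j$ avoids all these projections, and also the projection of the $j$-th singleton. The point $\langle x_j\rangle$ is not covered by $\UU$. So $\hm^\phi(X)\geq1$.

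(ii) One inclusion is~\eqref{incl}. Let $\hm^\phi(E)=0$. Then $E\subs\limsup\UU$ for some $\UU$ with $\sum_{U\in\UU}\phi(\diam U)\leq1$. For $t>0$ let $\UU_t$ be the finite family of members of diameter $t$. All but countably many points of $E$ lie in $\bigcup\UU_t$ for infinitely many $t$.

Let $j\geq1$ and $t\in\{r_{j+1},2r_{j+1}\}$. Then $\abs{\UU_t}\leq2^{j+1}R(t)$, and each member of $\UU_t$ projects to one vertex of $G_j$. Given any list of vertices of $G_j$, some independent set contains at least a quarter of its entries. Use this $5(j+1)$ times. As $(3/4)^5<1/4$, we get $5(j+1)$ independent sets that contain the projections of all but at most $2^{-j-1}R(t)$ members of $\UU_t$. The preimage of an independent subset of $G_j$ is a union of $P_{j-1}$ sets of diameter at most $r_j$. So $\bigcup\UU_t$ has a cover of norm at most
\[
 \frac{5(j+1)P_{j-1}}{R(r_j)}+2^{-j-1}\leq5(j+1)4^{-j}+2^{-j-1}.
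\]
These bounds are summable. Hence $E$ has covers of arbitrarily small norm.

(iii) This is a standard argument; compare Goto~\cite{Go} for the original Davies--Rogers space. By Bartoszy\'nski's theorem \cite[Section 2.3]{BJ}, the nonnegative summable sequences, ordered by eventual domination $\leq^*$, have bounding number $\add\NN$ and dominating number $\cof\NN$. Enumerate the nonempty clopen subsets of $X$ as $B_i$. They have positive diameters. For summable $g$, the set
\[
 Z_g=\limsup\{B_i:\phi(\diam B_i)\leq g(i)\}
\]
is null, and $f\leq^*g$ implies $Z_f\subs Z_g$. Each set of positive diameter lies in a clopen set of the same diameter, and points lie in arbitrarily small clopen sets. So every null set is contained in some $Z_g$, and both inequalities follow.
\end{proof}

In particular, the geometric hypothesis of Corollary~\ref{never} cannot be omitted. Together with Theorem~\ref{analytic} we also get the following.

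\begin{coro}
Assume $\add\NN>\omega_1$. A sequence $s\in\SEQ$ is doubling if and only if \eqref{goal} holds in every analytic space $X$ such that $\hm^\phi(X)>0$ for some gauge $\phi$ with $\phi\circ s\in\ell^1$.
\end{coro}

\section{Spaces without a measure}\label{sec:without}
The measure in Theorem~\ref{main} is not necessary for the conclusion. Lemma~\ref{thick} also applies to spaces that only just fail to be dominated.

\begin{thm}\label{finite}
Let $X$ be completely metrizable and not $\closs$-dominated. Suppose that there is $L$ such that for every $r>0$ the space $X$ has an $r$-fine cover of norm at most $L$. Then $X$ contains an $s$-Kwela family and~\eqref{goal} holds.
\end{thm}
\begin{proof}
Given open families $\UU_k$ of finite norm, call $Z$ \emph{thin} if $\udens\UU_k[Z]=0$ for all $k$. If all thin sets are dominated, then Lemma~\ref{thick} applies. Indeed, the complement of a dominated $G_\delta$ set contains a closed set that is not dominated. Deleting all its dominated relatively open subsets leaves a thick set.

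Suppose first that $Y=\limsup\UU$ is not dominated for some open family $\UU$ of finite norm. Work in the $G_\delta$ subspace $Y$, with every $\UU_k$ equal to $\{U\cap Y:U\in\UU\}$. Thin sets are then dominated by Lemma~\ref{norm}(iii).

Otherwise let $\UU_k$ be an $s_k$-fine open cover of $X$ of norm at most $L+1$, and let $Z$ be thin. Choose $k_1<k_2<\cdots$ so that $N_n(\UU_{k_j}[Z])\leq2^{-j}n$ for all $n>k_{j+1}$. The open family $\UU=\bigcup_j\UU_{k_j}[Z]$ has norm at most $L+2$, and $Z\subs\limsup\UU$. So $Z$ is dominated.
\end{proof}

Zindulka and Nowakowski~\cite{ZN} ask whether every non-microscopic Borel set has a non-microscopic compact subset. The answer is negative. On the set constructed below, no nonzero Radon measure vanishes on microscopic sets.

\begin{thm}\label{example}
There is a non-microscopic $G_\delta$ set $X\subs2^\omega$ all of whose compact subsets are microscopic. The ideal of its microscopic subsets has additivity $\omega_1$ and cofinality $\cont$.
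\end{thm}
\begin{proof}
Let $s_n=2^{-n}$, so that $N_n$ counts cylinders of length at most $n$. Fix an infinite set $S_\emptyset$ of integers $j\geq10$ such that $2^i\leq j$ whenever $i<j$ belong to it. We define a tree $T$ of finite sequences. The immediate successors of $t\in T$ are the sequences $tj$ with $j\in S_t$, and the sets $S_{tj}$ are pairwise disjoint infinite subsets of $S_t$ with $\min S_{tj}>j$. Let $e(t)$ be the last term of $t$, and $e(\emptyset)=0$. Note that $e$ is one-to-one on each level of $T$.

Put $C_\emptyset=D_\emptyset=2^\omega$. For $t\in T$, $i=e(t)$ and $j\in S_t$ let
\begin{align*}
 C_{tj}&=\{x\in C_t:x(n)=0\text{ whenever }2^i+j-i\leq n<2^j\},\\
 D_{tj}&=D_t\cap C_{tj}\setminus\bigcup\{C_{tj'}:j'\in S_t,\ j'<j\}.
\end{align*}
Then $C_t$ is a union of $2^{e(t)+1}$ cylinders of length $2^{e(t)}$, and $D_t$ is a union of some of them. Incomparable nodes have disjoint sets $D_t$. Let $X=\bigcap_k\bigcup_{\abs t=k}D_t$. For each $k$, the cylinders of the sets $C_t$, $\abs t=k$, form an $s_k$-fine cover of $X$ of norm at most $4$. So the last assertion will follow from Theorem~\ref{finite}.

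\smallskip
\emph{Compact sets $Z\subs X$ are microscopic.} Fix $k$. For each $t$ of length $k$, color the cylinders of $C_t$ with $2^k$ colors, using each color equally often. For $u\supseteq t$ the cylinders of $C_u$ inherit colors, again equally often. A point of $X\cap D_t$ gets the color of its cylinder in $C_t$. On any level $l\geq k$ of $T$, the cylinders of a given color cover the points of that color and form a family of norm at most $4\cdot2^{-k}$. Only finitely many sets $D_u$ on that level meet $Z$, so for the points of $Z$ a finite subfamily suffices.

Treat the colors one after another. For each of them use a level so deep that its cylinders are longer than $2^k$ times the number of cylinders used so far. The resulting cover of $Z$ has norm at most $5\cdot2^{-k}$.

\smallskip
\emph{$X$ is not microscopic.} It suffices to show that cylinders $V_n$ of length $8n$, $n\in\nset$, cannot cover $X$. Let $\mu_t$ be the normalized restriction of the product measure to $C_t$, and put
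\begin{gather*}
 R_t=D_t\setminus\bigcup\{V_n:8n\leq2^{e(t)}\},\\
 a(t,j)=2^{-j}\abs{\{n:8n\leq2^j,\ V_n\cap D_{tj}\neq\emptyset\}}.
\end{gather*}
Let $i=e(t)$ and $j\in S_t$. The measures $\mu_{tj}$ and $\mu_t$ agree on cylinders of length at most $2^i+j-i$. Hence they agree on $R_t$ and on the sets $C_{tj'}$ with $j'<j$, and $\mu_t(C_{tj'})\leq2^{-j'}$. A cylinder of length $2^i+l$ has $\mu_{tj}$-measure at most $2^{-i-1-l}$ if $1\leq l\leq j-i$, and at most $2^{-j-1}$ if $l>j-i$. The lengths of the $V_n$ are distinct, so
\begin{equation}\label{loss}
 \mu_{tj}(R_{tj})\geq\mu_t(R_t)-2^{1-\min S_t}-2^{-e(t)-1}-a(t,j).
\end{equation}

Let $a(t)=\liminf_{j\in S_t}a(t,j)$. If $j\in S_t$ and $u\subsetneq v\subs t$, then $j\in S_u\cap S_v$, $D_{vj}\subs D_v$ and $D_{uj}\cap D_v=\emptyset$. So a cylinder of length at least $2^{e(t)}$ meets at most one of the sets $D_{uj}$, $u\subs t$. Letting $j\to\infty$ in $S_t$ gives $\sum_{u\subs t}a(u)\leq\frac18$.

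Choose a branch $t_0=\emptyset$, $t_{k+1}=t_kj_k$, with $a(t_k,j_k)\leq a(t_k)+2^{-k-4}$. Along it, the three terms subtracted in~\eqref{loss} sum to at most $2^{-8}$, $\frac12+2^{-10}$ and $\frac14$, respectively. Thus the decreasing compact sets $R_{t_k}$ are nonempty. A point of their intersection lies in $X$ and in no $V_n$.
\end{proof}

The usual identification of $2^\omega$ with the middle-thirds Cantor set is bi-H\"older, so it carries the example to $\Rset$.

Theorems~\ref{analytic}, \ref{DR} and~\ref{finite} leave one case that we were unable to decide.

\begin{question}
Let $s$ be doubling. Does every compact metric space that is not $\closs$-dominated contain an $s$-Kwela family? In particular, do the microscopic subsets of every non-microscopic compact set of reals have additivity $\omega_1$?
\end{question}

\end{document}
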